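\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\risk}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\para}[1]{\medskip\noindent\textbf{\textit{#1.}}}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\KL}{KL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the risk-fairness trade-off in regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

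\begin{document}
\maketitle

\begin{abstract}
Chzhen and Schreuder identified the best predictor whose Wasserstein unfairness is at most a fraction $\alpha$ of that of the regression function, computed its risk, and deduced a general minimax lower bound. We give a short and self-contained proof of these results for any number of groups and every $\ell_q$ loss. The $q$-th root of the unfairness is a $1$-Lipschitz function of the predictor, and it decreases to zero at unit speed along an explicit line segment. No theory of Wasserstein barycenters or geodesics is needed, and the case of exact Demographic Parity is obtained rather than assumed. The same Lipschitz property shortens the minimax analysis of the Gaussian linear model with group-dependent bias, which we recover with better constants and without random matrix bounds or packing arguments.

\medskip
\noindent\textit{Keywords:} algorithmic fairness, Demographic Parity, risk-fairness trade-off, monotone rearrangement, least squares, minimax analysis.
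\end{abstract}

\section{Introduction}

A predictor fitted to historical data may treat demographic groups differently, and removing the difference costs accuracy. Demographic Parity, one of the standard group fairness requirements, asks that predictions have the same distribution in all groups. Since it can be expensive, one would like to know the price of enforcing it only in part.

For regression, this price was determined by \citet{CS}, cited below as [CS]. They measure unfairness in Wasserstein distance, find the optimal predictor at each level of unfairness, and build a minimax theory on this solution. The purpose of the present work is to prove their main results by simpler means.

\para{Notation}
We write $[K]=\{1,\dots,K\}$, $a_+=\max(a,0)$, and $\vee,\wedge$ for maximum and minimum. The Euclidean norm is $|\cdot|$. A law $\mu$ on $\R$ has distribution function $F_\mu$ and quantile function $F_\mu^{-1}(u)=\inf\{x:F_\mu(x)\ge u\}$. The set of laws with finite $q$-th moment is $\mathcal P_q(\R)$. On this set, $\W_q^q(\mu,\nu)$ is the infimum of $\E|A-B|^q$ over all couplings $A\sim\mu$, $B\sim\nu$.

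\section{Problem statement and contributions}

Let $X\in\R^p$ be a feature vector, $S\in[K]$ a sensitive attribute, and $f^*:\R^p\times[K]\to\R$ the regression function. A prediction is a measurable function $f$ on the same space, and $\nu_s^f$ is the law of $f(X,S)$ given $S=s$. We abbreviate $\nu_s^{f^*}$ to $\nu_s^*$. Fix weights $w_s>0$ with sum one; groups of weight zero would play no role. Fix also $q\in[1,\infty)$. The main case is $q=2$, but the general case takes no more work. Set
\[
\|f\|^q=\sum_{s=1}^K w_s\,\E\big[|f(X,S)|^q\mid S=s\big],
\qquad
\risk(f)=\|f-f^*\|^q. \tag{\textbf{Risk}}
\]

\begin{assumption}\label{as:main}
Each $\nu_s^*$ is non-atomic and belongs to $\mathcal P_q(\R)$.
\end{assumption}

\subsection{Regression with fairness constraints}

Following [CS], define
\[
\U(f)=\inf_{\nu\in\mathcal P_q(\R)}\sum_{s=1}^K w_s\W_q^q(\nu_s^f,\nu). \tag{\textbf{Unfairness}}
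\]
Thus $\U(f)=0$ expresses Demographic Parity. For $\alpha\in[0,1]$, an \emph{oracle $\alpha$-relative improvement} is a solution of
\begin{equation}\label{eq:problem}
\min\big\{\risk(f):\ \U(f)\le\alpha\,\U(f^*)\big\}.
\end{equation}
A prediction with $\|f\|=\infty$ has infinite risk, so all lower bounds below hold trivially for it.

\subsection{Contributions}

We prove the following statements. Numbers of results in [CS] refer to its revised arXiv version, which includes an appendix on $\ell_q$ losses.
\begin{enumerate}
\item Theorem~\ref{thm:oracle} solves \eqref{eq:problem} and gives the exact trade-off. It contains Theorem~3.2, Proposition~4.1, Lemma~4.5 and Theorem~G.2 of [CS]. It also shows that the solution is unique for $q>1$.
\item Theorem~\ref{thm:generic} is the general minimax lower bound, Theorem~5.3 of [CS], here without the non-atomicity assumption.
\item Theorems~\ref{thm:upper} and~\ref{thm:lower} and Corollary~\ref{cor:lower} give the minimax rate in the linear model. They imply Theorems~6.4 and~6.5 and Corollary~6.6 of [CS].
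\end{enumerate}
The first two items need only the triangle inequality and one classical rearrangement inequality, which we prove in Appendix~\ref{app:reminder}. The third also uses chi-square tail bounds and the Bretagnolle--Huber inequality. No result of [CS] is used. We do not revisit their separate analysis of a post-processing algorithm.

\section{Prior and related works}

\subsection{Optimal transport and fair regression}

The case $\alpha=0$, $q=2$ is due to \citet{LLR} and \citet{CDHOP}. For general $\alpha$, [CS] solve a constrained problem in an abstract metric space. They move each point along a geodesic toward a barycenter and show that the barycenter is preserved. They then specialize to Wasserstein space, using the transport maps of \citet{AC}, and return from measures to predictions. The value of the risk is deduced from the earlier theorem for $\alpha=0$. This geometric lemma is still the tool used in the recent extension of \citet{GLa}.

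Several related results are known. \citet{XS} describe the Pareto frontier of an average pairwise Wasserstein disparity, also for vector outputs, through barycenters and geodesics. For two groups and squared loss, \citet{GLb} solve the penalized problem by reducing it to a transport problem. Closest to our approach, \citet{WZW} rewrite pairwise Wasserstein constraints on bounded predictions as an optimization over quantile functions. For two groups and squared loss they obtain the solution by projection on a ball, and then check that the resulting curves are monotone. Our argument treats all $K$ and $q$ at once, and it needs neither an equivalence between two optimization problems nor a monotonicity check.

The individual ingredients are not new. The triangle inequality behind Lemma~\ref{lem:lip} also drives the geometric lemma of [CS]. Similar uses appear in \citet{OC} and \citet{Zhao}, and in the stability bounds for Wasserstein variation of \citet{dBGLL}. The quantile formula in that lemma is known; see \citet{AC}, \citet{BFR} and Appendix~G of [CS]. The simplification comes from applying the inequality to predictions, at both ends of one line segment. This proves feasibility and optimality together and removes the constructions listed above.

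\subsection{Least squares with random design}

The upper bound of [CS] passes from fixed to random design through two singular value estimates. Their lower bound combines a Varshamov--Gilbert packing with a Fano-type inequality. We use instead the exact law of the least squares risk, which for $K=1$ is given by \citet{Leeb}, and the hypercube method of \citet{Assouad}. Turning a bound in expectation into a bound in probability, and using a two-point inequality for the confidence term, are known devices; see \citet{MVS}. Exact minimax quantiles for unconstrained linear regression are studied by \citet{EME}.

\section{Oracle $\alpha$-relative improvement}

For a prediction $f$ with $\|f\|<\infty$, let $Q_f(u,s)=F^{-1}_{\nu_s^f}(u)$ and choose measurably
\[
\bar Q_f(u)\in\argmin_{y\in\R}\sum_{s=1}^K w_s|Q_f(u,s)-y|^q,\qquad u\in(0,1).
\]
For $q=2$ this is the weighted mean. For $q>1$ the minimizer is unique, and for $q=1$ any measurable choice of weighted median will do. In all cases $\bar Q_f$ lies between $\min_sQ_f(\cdot,s)$ and $\max_sQ_f(\cdot,s)$, so it belongs to $L^q(0,1)$.

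\begin{theorem}\label{thm:oracle}
Under Assumption~\ref{as:main}, define, outside a null set,
\[
f_0^*(x,s)=\bar Q_{f^*}\circ F_{\nu_s^*}\circ f^*(x,s),
\qquad
f_\alpha^*=\alpha^{1/q}f^*+(1-\alpha^{1/q})f_0^*.
\]
For every $\alpha\in[0,1]$, the prediction $f_\alpha^*$ solves \eqref{eq:problem}, and
\[
\risk(f_\alpha^*)=(1-\alpha^{1/q})^q\,\U(f^*),\qquad \U(f_\alpha^*)=\alpha\,\U(f^*).
\]
If $q>1$, every solution equals $f_\alpha^*$ almost surely in each group.
\end{theorem}

For $q=2$ the formula reads
\[
f_\alpha^*(x,s)=\sqrt\alpha\,f^*(x,s)+(1-\sqrt\alpha)\sum_{s'=1}^K w_{s'}F^{-1}_{\nu_{s'}^*}\circ F_{\nu_s^*}\circ f^*(x,s).
\]

\subsection{A Lipschitz lemma}

For functions on $(0,1)\times[K]$ we write $\|G\|^q=\sum_sw_s\int_0^1|G(u,s)|^q\,du$. A function on $(0,1)$ is regarded as constant in $s$. By the pointwise definition of $\bar Q_f$,
\begin{equation}\label{eq:best}
\|Q_f-\bar Q_f\|\le\|Q_f-h\|\qquad\text{for every }h\in L^q(0,1).
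\end{equation}
The rearrangement inequality, Lemma~\ref{lem:rearr}, says that the quantile coupling is optimal. In particular,
\begin{equation}\label{eq:sort}
\W_q^q(\mu,\nu)=\int_0^1|F_\mu^{-1}-F_\nu^{-1}|^q\,du
\qquad\text{and}\qquad
\|Q_g-Q_f\|\le\|g-f\|.
\end{equation}

\begin{lemma}\label{lem:lip}
For all predictions $f,g$ of finite norm,
\[
\U^{1/q}(f)=\|Q_f-\bar Q_f\|
\qquad\text{and}\qquad
\big|\U^{1/q}(g)-\U^{1/q}(f)\big|\le\|g-f\|.
\]
\end{lemma}

\begin{proof}
For any $\nu\in\mathcal P_q(\R)$, \eqref{eq:sort} and \eqref{eq:best} give
\[
\sum_sw_s\W_q^q(\nu_s^f,\nu)=\|Q_f-F_\nu^{-1}\|^q\ge\|Q_f-\bar Q_f\|^q.
\]
Equality holds when $\nu$ is the law of $\bar Q_f$ under Lebesgue measure, because $(Q_f(\cdot,s),\bar Q_f)$ is then a coupling of $\nu_s^f$ and $\nu$. This proves the identity. Using \eqref{eq:best} and \eqref{eq:sort} again,
\begin{equation}\label{eq:chain}
\U^{1/q}(g)\le\|Q_g-\bar Q_f\|\le\|Q_g-Q_f\|+\|Q_f-\bar Q_f\|\le\|g-f\|+\U^{1/q}(f).
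\end{equation}
Exchanging $f$ and $g$ completes the proof.
\end{proof}

\subsection{Risk-fairness trade-off on the population level}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Write $Q=Q_{f^*}$, $\bar Q=\bar Q_{f^*}$, $a=\alpha^{1/q}$ and $\rho=\U^{1/q}(f^*)$.

\emph{Lower bound.} By Lemma~\ref{lem:lip}, $\|f-f^*\|\ge\rho-\U^{1/q}(f)$. Hence
\begin{equation}\label{eq:price}
\U(f)\le\alpha\,\U(f^*)\quad\Longrightarrow\quad\risk(f)\ge(1-\alpha^{1/q})^q\,\U(f^*).
\end{equation}

\emph{Attainment.} Since the $\nu_s^*$ are non-atomic, the rank $V=F_{\nu_S^*}(f^*(X,S))$ is uniform on $(0,1)$ in each group. Almost surely, $f^*(X,S)=Q(V,S)$ and $f_0^*(X,S)=\bar Q(V)$. Therefore
\[
\U(f_0^*)=0,\qquad \|f^*-f_0^*\|=\|Q-\bar Q\|=\rho.
\]
The point $f_\alpha^*$ is at distance $(1-a)\rho$ from $f^*$ and at distance $a\rho$ from $f_0^*$. Applying Lemma~\ref{lem:lip} from each of these two endpoints gives
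\[
\rho-(1-a)\rho\ \le\ \U^{1/q}(f_\alpha^*)\ \le\ 0+a\rho.
\]
So $\U(f_\alpha^*)=\alpha\,\U(f^*)$, and $f_\alpha^*$ attains the bound \eqref{eq:price}.

\emph{Uniqueness.} Let $q>1$ and let $f$ be a solution. Then $\|f^*-f\|=(1-a)\rho$ and $\U^{1/q}(f)\le a\rho$, so all three inequalities in \eqref{eq:chain} are equalities for $g=f^*$. The first gives $\bar Q_f=\bar Q$ almost everywhere, since the pointwise minimizer is unique. The second is an equality in Minkowski's inequality, with summands of norms $(1-a)\rho$ and $a\rho$. It gives $Q_f=aQ+(1-a)\bar Q$. The third and the equality case of Lemma~\ref{lem:rearr} show that, in group $s$, the pair $(f^*,f)$ has the law of $(Q(V,s),Q_f(V,s))$. This is the law of $(f^*,f_\alpha^*)$. Within the group, $f_\alpha^*$ is a measurable function of $f^*$, so $f$ is almost surely the same function of $f^*$.
\end{proof}

\section{Minimax setup}

Suppose that the data have law $\Prob_{(f^*,\theta)}$, where $(f^*,\theta)\in\mathcal F\times\Theta$ and $\theta$ is a nuisance parameter. We only assume that $\|f^*\|<\infty$ throughout the class.

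\begin{definition}
An estimator $\hat f$ is \emph{$(\alpha,\gamma')$-valid} if $\Prob_{(f^*,\theta)}\big(\U(\hat f)\le\alpha\,\U(f^*)\big)\ge1-\gamma'$ for every $(f^*,\theta)\in\mathcal F\times\Theta$.
\end{definition}

\begin{theorem}[Generic lower bound]\label{thm:generic}
Let $\gamma,\gamma'\in(0,1)$ and $\delta_n>0$. Suppose that, with the infimum taken over all estimators,
\[
\inf_{\hat f}\ \sup_{(f^*,\theta)}\Prob_{(f^*,\theta)}\big(\risk(\hat f)\ge\delta_n\big)\ge\gamma.
\]
Then every $(\alpha,\gamma')$-valid estimator satisfies
\[
\sup_{(f^*,\theta)}\Prob_{(f^*,\theta)}\Big(\risk(\hat f)\ge\delta_n\vee(1-\alpha^{1/q})^q\,\U(f^*)\Big)\ge\gamma\wedge(1-\gamma').
\]
\end{theorem}

\begin{proof}
We use the same two cases as [CS]. Suppose that $(1-\alpha^{1/q})^q\,\U(f^*)\ge\delta_n$ at some parameter. At that parameter, \eqref{eq:price} shows that the displayed event contains $\{\U(\hat f)\le\alpha\,\U(f^*)\}$, which has probability at least $1-\gamma'$. Note that \eqref{eq:price} did not use non-atomicity. Otherwise the event is $\{\risk(\hat f)\ge\delta_n\}$ at every parameter, and the hypothesis applies.
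\end{proof}

\section{Application to linear model with systematic bias}\label{sec:linear}

From now on $q=2$. Group $s$ provides $n_s\ge1$ independent observations of
\[
Y=\langle X,\beta^*\rangle+b_s^*+\xi,\qquad X\sim\mathcal N(0,\Sigma),\quad \xi\sim\mathcal N(0,\sigma^2).
\]
Here $X$ and $\xi$ are independent, the groups are independent, $\Sigma$ is positive definite and $\sigma>0$ is known. Put $n=\sum_sn_s$ and $w_s=n_s/n$.

If $f(x,s)=\langle x,\beta\rangle+b_s$, then $Q_f(u,s)=b_s+|\Sigma^{1/2}\beta|\,\Phi^{-1}(u)$, where $\Phi$ is the standard normal distribution function. Hence, by Lemma~\ref{lem:lip},
\begin{equation}\label{eq:affine}
\|f\|^2=|\Sigma^{1/2}\beta|^2+\sum_sw_sb_s^2,
\qquad
\U(f)=\sum_sw_s\Big(b_s-\sum_{s'}w_{s'}b_{s'}\Big)^2.
\end{equation}
Let $(\hat\beta,\hat b)$ be the least squares estimator. As in [CS], consider
\[
\hat f_\tau(x,s)=\langle x,\hat\beta\rangle+\sqrt\tau\,\hat b_s+(1-\sqrt\tau)\sum_{s'}w_{s'}\hat b_{s'},\qquad\tau\in[0,1].
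\]
The quantity $\hat\rho=\U^{1/2}(\hat f_1)$ depends only on the data, and \eqref{eq:affine} gives
\begin{equation}\label{eq:shrink}
\U^{1/2}(\hat f_\tau)=\sqrt\tau\,\hat\rho,\qquad\|\hat f_\tau-\hat f_1\|=(1-\sqrt\tau)\hat\rho.
\end{equation}

\subsection{Upper bound}

\begin{theorem}\label{thm:upper}
Let $t\ge0$ and $n\ge16(p+K+t)$. Choose $\eps>0$ with $\eps^2\ge\sigma^2\big(4(p+K)+12t\big)/n$. Set $\hat\tau=\alpha(1-\eps/\hat\rho)^2$ if $\hat\rho>\eps$, and $\hat\tau=0$ otherwise. With probability at least $1-3e^{-t}$,
\[
\U(\hat f_{\hat\tau})\le\alpha\,\U(f^*)
\qquad\text{and}\qquad
\risk^{1/2}(\hat f_{\hat\tau})\le2\eps+(1-\sqrt\alpha)\,\U^{1/2}(f^*).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ls}, $\|\hat f_1-f^*\|\le\eps$ with probability at least $1-3e^{-t}$. On this event, Lemma~\ref{lem:lip} gives $|\hat\rho-\rho|\le\eps$, where $\rho=\U^{1/2}(f^*)$. By \eqref{eq:shrink},
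\begin{align*}
\U^{1/2}(\hat f_{\hat\tau})&=\sqrt\alpha\,(\hat\rho-\eps)_+\le\sqrt\alpha\,\rho,\\
\|\hat f_{\hat\tau}-f^*\|&\le\eps+\hat\rho-\sqrt\alpha\,(\hat\rho-\eps)\le2\eps+(1-\sqrt\alpha)\rho.\qedhere
\end{align*}
\end{proof}

\begin{remark}
The estimator in Theorem~6.4 of [CS] is the one above with
\[
\eps^2=\frac{\sigma^2}{n}\Big(8(p+K)+16(\sqrt p+\sqrt K)\sqrt t+32t\Big),
\]
which is an admissible choice. Their sample size condition is
\[
\sqrt n\ge\frac{2(\sqrt p+\sqrt t)}{\vartheta-\sqrt{\vartheta^2-3}},
\qquad
\vartheta=\frac{4\sqrt K+5\sqrt t+6\sqrt p}{\sqrt p+\sqrt t}\ge5.
\]
Since $2/(\vartheta-\sqrt{\vartheta^2-3})=\frac23(\vartheta+\sqrt{\vartheta^2-3})\ge\vartheta$, it forces $\sqrt n\ge4\sqrt K+5\sqrt t+6\sqrt p$, and hence $n\ge16(p+K+t)$. Their conclusion has $2(1+\sqrt\alpha)\eps$ in place of $2\eps$, and $4e^{-t/2}$ in place of $3e^{-t}$. So Theorem~\ref{thm:upper} implies their theorem.
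\end{remark}

\subsection{Lower bound}

The next result is proved in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
Let $r_n(t)=\frac{\sigma^2}{n}\big(\frac{p+K}{60}\vee\frac t2\big)$. For all sample sizes, all $t\ge0$ and every fixed positive definite $\Sigma$,
\[
\inf_{\hat f}\ \sup_{(\beta^*,b^*)}\Prob_{(\beta^*,b^*)}\big(\risk(\hat f)\ge r_n(t)\big)\ge\frac{e^{-t}}{12}.
\]
\end{theorem}

Together with Theorem~\ref{thm:generic}, it gives the constrained bound.

\begin{corollary}\label{cor:lower}
If $\gamma'\le1-e^{-t}/12$, every $(\alpha,\gamma')$-valid estimator satisfies
\[
\sup_{(\beta^*,b^*)}\Prob_{(\beta^*,b^*)}\Big(\risk(\hat f)\ge r_n(t)\vee(1-\sqrt\alpha)^2\,\U(f^*)\Big)\ge\frac{e^{-t}}{12}.
\]
\end{corollary}

Theorem~6.5 and Corollary~6.6 of [CS] have the same probability $e^{-t}/12$ and the smaller threshold
\[
\frac{\sigma^2}{1536\,n}\big(\sqrt{p+K}+\sqrt{32t}\big)^2\le\frac{\sigma^2}{n}\Big(\frac{p+K}{384}\vee\frac t{12}\Big)\le r_n(t),
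\]
so both follow. Up to absolute constants, Theorem~\ref{thm:upper} and Corollary~\ref{cor:lower} give the same rate
\[
\frac{\sigma^2(p+K+t)}{n}\ \vee\ (1-\sqrt\alpha)^2\,\U(f^*).
\]

\section{Conclusion}

The trade-off of Chzhen and Schreuder follows from two facts. The function $\U^{1/q}$ is $1$-Lipschitz, and an exactly fair prediction lies at distance $\U^{1/q}(f^*)$ from $f^*$. The first fact gives the lower bound and converts an estimation error into a fairness guarantee. The second shows that the lower bound is attained along a segment.

\appendix

\section{Reminder}\label{app:reminder}

\subsection{The rearrangement inequality}

The following lemma and its proof go back to \citet{Hoeffding} and \citet{CSS}.

\begin{lemma}\label{lem:rearr}
Let $A,B$ be real random variables with finite $q$-th moments. Put $A'=F_A^{-1}(V)$ and $B'=F_B^{-1}(V)$, where $V$ is uniform on $(0,1)$. Then $\E|A'-B'|^q\le\E|A-B|^q$. If $q>1$, equality implies that $(A,B)$ and $(A',B')$ have the same law.
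\end{lemma}

\begin{proof}
For all real $x,y$,
\begin{equation}\label{eq:frechet}
\Prob(A>x,\,B\le y)\ge\big(F_B(y)-F_A(x)\big)_+=\Prob(A'>x,\,B'\le y),
\end{equation}
because the last event is $\{F_A(x)<V\le F_B(y)\}$. For real $a,b$ we have $(a-b)_+=\int\mathbf 1\{b\le x<a\}\,dx$ and, for $q>1$,
\[
(a-b)_+^q=q(q-1)\iint_{y<x}(x-y)^{q-2}\,\mathbf 1\{a>x,\ b\le y\}\,dx\,dy.
\]
Integrating \eqref{eq:frechet} therefore gives $\E(A-B)_+^q\ge\E(A'-B')_+^q$. Exchange $A$ and $B$ and add the two inequalities.

The two sides of \eqref{eq:frechet} differ by $\Prob(A'\le x,B'\le y)-\Prob(A\le x,B\le y)$. If $q>1$ and equality holds, this difference vanishes for almost all $y<x$. By the exchanged inequality it also vanishes for almost all $y>x$. Right-continuity shows that the joint distribution functions agree everywhere.
\end{proof}

\subsection{Tail and testing inequalities}

If $Z\sim\chi^2(m)$ and $t\ge0$, then \citep[Lemma~1]{LM}
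\begin{equation}\label{eq:LM}
\Prob\big(Z\ge m+2\sqrt{mt}+2t\big)\le e^{-t},\qquad\Prob\big(Z\le m-2\sqrt{mt}\big)\le e^{-t}.
\end{equation}
For probability measures $P,P'$ and any event $E$ (\citealp{BH}; \citealp[Lemma~2.6]{Tsybakov}),
\begin{equation}\label{eq:BH}
P(E)+P'(E^c)\ge\tfrac12e^{-\KL(P,P')}.
\end{equation}

\section{Proofs for Section~\ref{sec:linear}}

\subsection{Auxiliary result for Theorem~\ref{thm:upper}}

\begin{lemma}\label{lem:ls}
Let $m=n-K-p+1\ge1$. Then $\risk(\hat f_1)/\sigma^2$ has the law of
\[
T+(1+T)\frac{Z_2}{n},\qquad T=\frac{Z_1}{Z_3},
\]
where $Z_1,Z_2,Z_3$ are independent chi-square variables with $p$, $K$ and $m$ degrees of freedom. If $n\ge16(p+K+t)$, then $\risk(\hat f_1)\le\sigma^2\big(4(p+K)+12t\big)/n$ with probability at least $1-3e^{-t}$.
\end{lemma}

\begin{proof}
By a linear change of variables we may take $\Sigma=I_p$ and $\sigma=1$. Complete the $K$ normalized group indicators to an orthonormal basis of $\R^n$. In this basis, the design matrix and the noise have $K$ rows formed by the rescaled group means $\sqrt{n_s}\,\bar X_s$ and $\sqrt{n_s}\,\bar\xi_s$. The remaining rows form a matrix $G\in\R^{(n-K)\times p}$ and a vector $\eta\in\R^{n-K}$. All these entries are independent standard normal variables. With $\Delta=\beta-\beta^*$, the residual sum of squares is
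\[
|\eta-G\Delta|^2+\sum_sn_s\big(\bar\xi_s-\langle\bar X_s,\Delta\rangle-(b_s-b_s^*)\big)^2.
\]
It is minimized at
\[
\hat\Delta=(G^\top G)^{-1}G^\top\eta,\qquad\hat b_s-b_s^*=\bar\xi_s-\langle\bar X_s,\hat\Delta\rangle.
\]
Put $T=|\hat\Delta|^2$. Given $(G,\eta)$, the variables $\sqrt{n_s}\,(\hat b_s-b_s^*)$ are independent with law $\mathcal N(0,1+T)$. By \eqref{eq:affine}, $\risk(\hat f_1)=T+(1+T)Z_2/n$, where $Z_2\sim\chi^2(K)$ is independent of $T$.

Given $G$, we have $\hat\Delta\sim\mathcal N(0,(G^\top G)^{-1})$. So $T$ has the law of $\zeta^\top(G^\top G)^{-1}\zeta$, with $\zeta\sim\mathcal N(0,I_p)$ independent of $G$. The law of $G$ is invariant under orthogonal maps of $\R^p$, so $T$ also has the law of $|\zeta|^2\,[(G^\top G)^{-1}]_{11}$. The reciprocal of this matrix entry is the squared distance from the first column of $G$ to the span of the other $p-1$ columns, which has law $\chi^2(m)$. This proves the first claim.

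By \eqref{eq:LM}, with probability at least $1-3e^{-t}$,
\[
Z_1\le2p+3t,\qquad Z_2\le2K+3t,\qquad Z_3\ge\tfrac34m-4t\ge\tfrac34n-4(p+K+t)\ge\tfrac n2.
\]
On this event $T\le(4p+6t)/n\le1$, and the second claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Let $d=p+K$. The functions $\langle x,\beta\rangle+b_s$ form a $d$-dimensional space. Choose a basis $\phi_1,\dots,\phi_d$ of it that is orthonormal for $\|\cdot\|$. For $v>0$, put $h^2=\sigma^2v/(2n)$ and $\kappa=e^{-v}/8$. Draw $\omega$ uniformly from $\{-1,1\}^d$ and take $f^*=h\sum_j\omega_j\phi_j$.

Given an estimator $\hat f$, let $\hat\omega_j\in\{-1,1\}$ be the sign of its coefficient on $\phi_j$. Set $\hat\omega_j=1$ if that coefficient is zero or if $\|\hat f\|=\infty$. Let $N$ count the indices with $\hat\omega_j\ne\omega_j$. Bessel's inequality gives $\risk(\hat f)\ge h^2N$.

The sample laws under two regression functions $f,g$ have Kullback--Leibler divergence $n\|f-g\|^2/(2\sigma^2)$. This equals $v$ when one sign is flipped. Pairing the sign vectors that differ only at $j$ and applying \eqref{eq:BH}, we get $\Prob(\hat\omega_j\ne\omega_j)\ge2\kappa$. Since $N\le d$,
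\[
2\kappa d\le\E N\le\kappa d+d\,\Prob(N>\kappa d).
\]
Thus $N>\kappa d$ with probability at least $\kappa$. As $N$ is an integer, it follows that for some value of $\omega$,
\[
\Prob_\omega\Big(\risk(\hat f)\ge\frac{\sigma^2v}{2n}\,(1\vee\kappa d)\Big)\ge\kappa.
\]
If $t/2\ge d/60$, take $v=t$. Otherwise take $v=\log(3/2)>2/5$, for which $\kappa=1/12$ and $v\kappa/2>1/60$. In both cases the threshold is at least $r_n(t)$ and $\kappa\ge e^{-t}/12$. \qed

\end{document}
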